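\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sig}{sig}

\begin{document}
\title{Local indices of perturbed Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prokhorenkov and Richardson wrote the index of a Dirac operator $D$ as a sum
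of local indices at the singular points of a proper perturbation $Z$. They
evaluated these by linear algebra when the first derivatives of $Z$
anticommute. We remove that hypothesis: every local index is a fixed multiple
of the signature of an explicit Hermitian matrix. The formula extends to
degenerate points of finite order, and to perturbations for which $DZ+ZD$ is
not a bundle map. On a bundle of rank $m2^n$ over an $n$-manifold,
anticommutation confines the local index to $[-m,m]$. We prove that the largest
local index in fact has order $m^{n-1}$. In dimension three the local indices
are exactly the integers $d\equiv m \pmod 2$ with $|d|\le 2m^2-3m+2$.
\end{abstract}

\maketitle

\section{Introduction}

Witten's deformation \cite{Wit} turns the index of a Dirac operator $D$ into a
sum of local terms. Prokhorenkov and Richardson \cite{PR} carried this out for
a general class of deformations $D+sZ$. Their explicit evaluation of the local
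terms requires the first derivatives of $Z$ to anticommute, so that the model
operators separate into harmonic oscillators. Here we evaluate the local terms
without this assumption and find out how large they can be.

\subsection{Example: spin matrices}

Let $S_1,S_2,S_3$ be the $2m\times 2m$ spin matrices of spin $m-\frac12$. The
Hermitian matrix $H(x)=\sum x_jS_j$ is invertible for $x\neq0$, and
\begin{equation}\label{spin}
\sum_{j=1}^3 c(\partial_j)\partial_j\otimes\mathbf 1+\mathbf 1\otimes iH(x)
\end{equation}
is a model operator in the sense of \cite{PR}. Up to sign, its index is the
Chern number of the positive eigenbundle of $H$ over $S^2$ \cite{Cal}. By
\cite{Ber} this is $1+3+\dots+(2m-1)=m^2$. With anticommuting matrices of the
same size the index is at most $m$. So for $m\ge2$ this model cannot even be
deformed into an anticommuting one.

One might expect the spin matrices to give the largest index. They do so only
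for $m\le2$. As $H$ ranges over all linear Hermitian families of size $2m$
that are invertible for $x\ne0$, we shall see that the largest index of
\eqref{spin} is $1,4,11,22,37,\dots$ for $m=1,2,3,4,5,\dots$.

\subsection{The content of the paper}

Let $E=E^+\oplus E^-$ be a graded self-adjoint Clifford module over a closed
oriented Riemannian manifold $M$ of dimension $n\ge2$, with Clifford action $c$
and Dirac operator $D$. We write $\ind D$ for the index of $D^+$. A
\emph{perturbation} is a smooth, odd, self-adjoint bundle map $Z$. It is
\emph{proper} if the following two conditions hold.
\begin{enumerate}
\item[(P1)] $Z$ anticommutes with Clifford multiplication by vectors.
Equivalently, $DZ+ZD$ is a bundle map.
\item[(P2)] At each point $\bar x$ where $Z$ is not invertible, $Z(\bar x)=0$,
and the linear part $\sum x_jZ_j$ of $Z$ is invertible for $x\ne0$.
\end{enumerate}
In this case $\ind D=\sum_{\bar x}\ind(\bar x)$ by \cite[Theorem 5.1]{PR}. The
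\emph{local index} $\ind(\bar x)$ is the index of
$\sum_j(c(\partial_j)\partial_j+x_jZ_j)$ on $\R^n$, acting from
$E^+_{\bar x}$-valued to $E^-_{\bar x}$-valued functions. Theorem 5.4 of
\cite{PR} computes it from the matrices under the further hypothesis
\begin{enumerate}
\item[(A)] $Z_jZ_l=-Z_lZ_j$ for $j\neq l$.
\end{enumerate}

Section \ref{prelim} collects standard facts that reduce local indices to
degrees of linear families of matrices. In Section \ref{signature} we attach
to such a family an explicit Hermitian matrix $\cH$, whose entries are
polynomials in the coefficients and their conjugates. Theorem \ref{main1}
states that for every proper perturbation
\[
\ind D=\frac1{(n-1)!}\sum_{\bar x}\sig\cH(\sigma_{\bar x}),\qquad
\sigma_{\bar x}=\sum_j\bigl(x_jZ_j+i\xi_jc(\partial_j)\bigr)\big|_{E^+_{\bar x}},
\]
where $\sig$ is the number of positive eigenvalues minus the number of
negative ones. Neither (A) nor any genericity is assumed. Theorem \ref{main2}
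also drops (P1) and (P2). It asks only that $ic(\xi)+Z(x)$ degenerate at
finitely many points of $T^*M$, each to finite order.

If a proper perturbation has a singular point, the rank of $E$ is $m2^n$ for
some integer $m$. Let $I_n(m)$ be the set of all local indices that occur in
dimension $n$ and rank $m2^n$. Under (A) one has $|\ind(\bar x)|\le m$. We prove
upper bounds for $I_n(m)$ in Section \ref{upper} and construct examples in
Section \ref{examples}. Together they give Theorem \ref{main3}:
\[
c_nm^{n-1}\le\max I_n(m)\le C_nm^{n-1}
\]
with positive constants depending only on $n$, and
\[
I_3(m)=\{d\in\Z:\ d\equiv m \ (\mathrm{mod}\ 2),\ |d|\le 2m^2-3m+2\}.
\]
Corollary \ref{count} deduces the order of the least possible number of
singular points on an even-dimensional manifold. For $n\ge4$ we obtain the
optimal exponent, but we do not determine the exact value of $\max I_n(m)$.

\subsection{Review of literature}

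The localization theorem of \cite{PR} was carried over to Riemannian foliations
in \cite{PR2}. Maridakis \cite{Mar} extended it to real-linear perturbations
that degenerate along submanifolds; see \cite{Lee} for a recent application. At
an isolated zero of $Z$ his nondegeneracy assumption again imposes (A). We do
not treat singular sets of positive dimension.

That a local index is a topological degree, and hence an integral over a
sphere, is classical \cite{AS,Cal,Hor}. The spectral localizer of Loring and
Schulz-Baldes \cite{LSB} expresses indices as signatures of truncated
operators, whose size depends on a spectral gap. The size of our matrix $\cH$
depends only on the dimension and the rank.

The model for an algebraic formula is the theorem of Eisenbud--Levine and
Khimshiashvili on vector fields \cite{EL,Khi}. Krzy\.zanowska and Szafraniec
\cite{KS} gave signature formulas for polynomial maps into real Stiefel
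manifolds. Agostini and Kummer \cite{AK} read off the degree of a finite linear
projection from the resolution of a symmetric Ulrich sheaf. Our Proposition
\ref{generic}, which treats the generic case, is a Hermitian relative of their
result. Its proof adapts the orthogonality argument for Atkinson's operator
determinants \cite{Atk}.

The upper bounds follow the method of Arnold \cite{Arn} and Khovanskii
\cite{Kho} for the Petrovskii--Oleinik inequalities, and products of linear
forms also serve as extremal examples in \cite{Kho}. The three-dimensional
examples start from a doubled rational curve with the maximal number of isolated
real points. This idea comes from the work of Blekherman, Smith and Velasco on
sums of squares \cite{BSV}.

In physics, a linear Hermitian family on $\R^3$ describes a multifold band
crossing. Frank, P\'alyi, Pint\'er and Varjas \cite{FPPV} bound the number of
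Weyl points born from a generic $r$-fold crossing by $r^2(r^2-1)/12$. Bounds
for Chern numbers in terms of the hopping range of a lattice model appear in
\cite{AJ}. We know of no earlier determination of $I_3(m)$, or of the growth
of $\max I_n(m)$.

\section{Perturbations and pencils}\label{prelim}

\subsection{Preliminaries and notation}

Let $F$ be a continuous square matrix function on a ball in $\R^{2k}$,
invertible on the boundary. As a two-term complex it defines an element
$(\deg F)\,\mathsf b$ of the $K$-group of the ball relative to its boundary.
Here the Bott generator $\mathsf b$ is the exterior product of the classes of
the $k$ functions $x_{2j-1}+ix_{2j}$. We use the following standard facts
\cite{At,ABS}. The integer $\deg F$ depends only on the homotopy class of $F$
on the sphere. It is additive for direct sums and products, and
$\deg F^*=-\deg F$. Composition with a self-map of the sphere multiplies it by
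the Brouwer degree. For $r\geq k$ it gives an isomorphism
$\pi_{2k-1}\mathrm{GL}_r(\C)\cong\Z$.

Now let $F$ be Hermitian and invertible on $S^{2k-2}$, with $k\ge2$. Extend it
homogeneously with degree one, and define $\deg F$ to be the degree of
$F(x)+ix_{2k}$. By Bott periodicity this is the class of the positive
eigenbundle of $F$ in $\widetilde K(S^{2k-2})\cong\Z$. For $k=2$ it is the
Chern number, up to a fixed sign.

In both settings, block elimination gives
\begin{equation}\label{schur}
\deg\begin{pmatrix}A&U\\V&P\end{pmatrix}=\deg(A-UP^{-1}V)+\deg P
\end{equation}
when $P$ and the Schur complement $A-UP^{-1}V$ are invertible on the sphere.

\begin{definition}
A \emph{pencil} of size $r$ on $\R^n$ is a family $L(x)=\sum x_jL_j$ of complex
$r\times r$ matrices. When $n$ is odd, we require the $L_j$ to be Hermitian.
The pencil is \emph{elliptic} if $L(x)$ is invertible for all real $x\ne0$.
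\end{definition}

For pencils on $\R^n$ we put $k=\lceil n/2\rceil$. Clifford multiplication
gives a pencil $\kappa$ of size $2^{k-1}$ with $\kappa(x)^*\kappa(x)=|x|^2$.
Every such pencil has degree $\pm1$ \cite{ABS}, and we fix one of degree $1$.

\begin{lemma}\label{parity}
An elliptic pencil $L$ has size $r=m2^{k-1}$ for an integer $m$, and
$\deg L\equiv m\pmod 2$.
\end{lemma}

\begin{proof}
Passing to $L(x)+ix_{2k}$ if necessary, we may assume $n=2k$. Let $\Z/2$ act on
$\C^k$ by $-1$, and let $\chi$ be the sign character. Then $L$ is an
equivariant map $\C^r\to\C^r\otimes\chi$. By the equivariant Thom isomorphism,
its class is $u+u'\chi$ times the Thom class, with $u,u'\in\Z$. Forgetting the
action gives $\deg L=u+u'$. Restricting to the origin gives
$r(1-\chi)=(u+u'\chi)(1-\chi)^k$, that is, $r=(u-u')2^{k-1}$.
\end{proof}

We call $m$ the \emph{multiplicity} of $L$. Note that $r\ge k$.

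\subsection{Localization}

For any perturbation $Z$ put
\[
\sigma(x,\xi)=ic(\xi)+Z(x):E_x^+\to E_x^-.
\]
A \emph{characteristic point} is a point of $T^*M$ at which $\sigma$ is not
invertible. We order the coordinates on $T^*M$ as
$(x_1,\xi_1,\dots,x_n,\xi_n)$. Under (P1) we have $\sigma^*\sigma=|\xi|^2+Z^2$,
so the characteristic points are the points $(\bar x,0)$ with $Z(\bar x)$
singular.

\begin{proposition}\label{localize}
If there are finitely many characteristic points $y$, then
$\ind D=\sum_y\deg_y\sigma$, where $\deg_y$ is the degree on a small ball
about $y$.
\end{proposition}

\begin{proof}
Since $Z$ is bounded, $\sigma$ represents the symbol class of $D^+$ in
$K(T^*M)$. By excision this class is the sum of the classes
$(\deg_y\sigma)\mathsf b$ of the small balls. Each class $\mathsf b$ has index
one, by the excision and normalization properties of the index \cite{AS}.
\end{proof}

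Let $Z$ be proper. By \cite[Propositions 2.7 and 2.10]{PR}, condition (P1) has
the following local meaning, where $\mathbb S$ is the spinor bundle.
\begin{itemize}
\item For even $n$, $E$ is a graded tensor product $\mathbb S\otimes W$ and
$Z=\gamma\otimes\phi$. Here $\gamma=i^kc(e_1)\cdots c(e_n)$ is the grading of
$\mathbb S$, and $\phi$ is determined by an arbitrary map
$\phi^+:W^+\to W^-$.
\item For odd $n$, both $E^+$ and $E^-$ are identified with
$\mathbb S\otimes W'$, and $\sigma=ic(\xi)\otimes\mathbf1+\mathbf1\otimes iH(x)$
for an arbitrary Hermitian $H$.
\end{itemize}
Let $L_{\bar x}$ be the linear part of $\phi^+$, respectively $H$, in oriented
normal coordinates at a singular point. By (P2) it is an elliptic pencil. If
its multiplicity is $m$, then $E$ has rank $m2^n$.

\begin{proposition}\label{reduce}
We have $\ind(\bar x)=\deg\sigma_{\bar x}=\pm\deg L_{\bar x}$. The sign does not
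depend on $Z$, and it is $(-1)^k$ for $n=2k$. The set $I_n(m)$ is the set of
degrees of elliptic pencils of multiplicity $m$ on $\R^n$.
\end{proposition}

\begin{proof}
The first equality is the Fedosov--H\"ormander index theorem on $\R^n$
\cite[Theorem 19.3.1]{Hor}. Our orientation is the one for which $x+d/dx$ has
index and degree $1$.

For $n=2k$, the class of $\sigma_{\bar x}$ is the exterior product of those of
$ic(\xi):\mathbb S^+\to\mathbb S^-$ and $L_{\bar x}$. The first factor has
degree one: for $k=1$ it is $ic(e_1)(\xi_1+i\xi_2)$, and the general case is a
product of these. Reordering the coordinates contributes
$(-1)^{n(n-1)/2}=(-1)^k$.

For odd $n$, the degree of $ic(\xi)+iH(x)$ is an additive homotopy invariant of
an invertible Hermitian function $H$ on $S^{n-1}$. It vanishes on constants, by
reflection symmetry, so it is a fixed multiple of $\deg H$. For $H=\kappa$ we
get a Clifford pencil of size $2^{n-1}$ on $\R^{2n}$. Hence the multiple is
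$\pm1$.

Finally, any elliptic pencil $L(x_1,\dots,x_n)$ defines a proper perturbation
on $S^n\subset\R^{n+1}$, with trivial twisting bundles. Its singular points are
the two poles, with local indices $\deg L$ and $-\deg L$.
\end{proof}

\begin{remark}\label{underA}
Under (A), \cite[Theorem 5.4]{PR} identifies $\ind(\bar x)$ with the graded
dimension of the subspace of $E_{\bar x}$ on which the commuting operators
$c(\partial_j)Z_j$ are all negative. Now $c(\partial_j)$ anticommutes with the
$j$-th of these operators and commutes with the others. So all $2^n$ sign
patterns occur with the same dimension $m$, and $|\ind(\bar x)|\le m$.
\end{remark}

\section{Signature formulas}\label{signature}

\subsection{The degree of a pencil}

In this subsection $L$ is a pencil of size $r\ge k$ on $\R^{2k}$. Put $q=r-k$,
and regard $\C^{q+1}$ as the span of the first $q+1$ basis vectors of $\C^r$.
Projective spaces $\PP^j$ are complex.

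\begin{lemma}\label{euler}
Let $L$ be elliptic and let $L_0$ be a constant matrix. The section
$(L_0+L(x))v$ of $\cO(1)^r$ over $\R^{2k}\times\PP^q$ has compact zero set, and
its Euler number is $(k-1)!\deg L$.
\end{lemma}

\begin{proof}
The matrix $L_0+L(x)$ is invertible for large $x$. It therefore extends to a
bundle map $\C^r\to\mathcal W$ over $S^{2k}$, invertible at infinity, with
$[\C^r]-[\mathcal W]=(\deg L)\mathsf b$. For $k=1$ we have
$\mathsf b=1-[\cO(1)]$, so $\int\mathrm{ch}\,\mathsf b=(-1)^k$ in general. The
Euler number is
\[
\int_{S^{2k}\times\PP^q}c_r(\mathcal W\otimes\cO(1))=\int_{S^{2k}}c_k(\mathcal W)
=(-1)^{k-1}(k-1)!\int_{S^{2k}}\mathrm{ch}\,\mathcal W=(k-1)!\deg L.\qedhere
\]
\end{proof}

For $v\in\C^{q+1}$ and $I=\{i_1<\dots<i_k\}\subset\{1,\dots,r\}$, expand
\[
d(L(x)v)_{i_1}\wedge\dots\wedge d(L(x)v)_{i_k}=\sum_{|\alpha|=k}v^\alpha\,\omega_{\alpha I},
\]
where $d$ is the exterior derivative in $x$. The $\omega_{\alpha I}$ are
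constant $k$-forms. There are $\binom rk$ monomials $v^\alpha$ and as many sets
$I$.

\begin{definition}
The matrix $\Delta(L)$, of size $\binom rk^2$, is given by
\[
\Delta(L)_{(\alpha,I),(\beta,K)}\;dx_1\wedge\dots\wedge dx_{2k}
=i^{k^2}\,\omega_{\alpha K}\wedge\overline{\omega_{\beta I}}.
\]
\end{definition}

Note the exchange of $I$ and $K$ on the right. The factor $i^{k^2}$ makes
$\Delta(L)$ Hermitian.

\begin{proposition}\label{generic}
If $L$ is elliptic and $\Delta(L)$ is invertible, then
$\sig\Delta(L)=(k-1)!\deg L$.
\end{proposition}

\begin{proof}
Consider the bundle $\cO(1,1,0)^r\oplus\cO(1,0,1)^r$ on
$\PP^{2k}\times\PP^q\times\PP^q$. It is globally generated, its rank equals
the dimension $2r$, and its top Chern number is $\binom rk^2$. By Bertini's
theorem a generic section has that many zeros, all simple and none on $x_0=0$.
The sections
\[
\Bigl(\sum_{j=0}^{2k}x_jL_jv,\ \sum_{j=0}^{2k}x_j\overline{L_j}w\Bigr)
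\]
form a real form of the space of all sections. Both sides of the assertion are
unchanged by small changes of $L$. So we may assume that $L_0$ and $L$ give a
generic section.

For $x\in\C^{2k}$ let $A(x)$ be the restriction of $L_0+L(x)$ to $\C^{q+1}$.
The zeros correspond to the set $Y$ of those $x$ for which neither $A(x)$ nor
$A(\bar x)$ is injective. Since the zeros are finite in number, the kernel of
$A(x)$ for $x\in Y$ is a line $\C v_x$. Choose a basis
$\lambda_{x,1},\dots,\lambda_{x,k}$ of the linear forms that annihilate the
image of $A(x)$. Let $\lambda_{x,K}$ be its Pl\"ucker coordinates. For
$x,y\in Y$ put
\[
\theta(x,y)=\bigwedge_{l=1}^k\Bigl(\sum_{j=1}^{2k}\lambda_{y,l}(L_jv_x)\,dx_j\Bigr)
=\sum_{\alpha,K}v_x^\alpha\lambda_{y,K}\,\omega_{\alpha K}.
\]
Each factor annihilates the vector $x-y$, because
$\lambda_{y,l}((A(x)-A(y))v_x)=0$.

Let $e_x$ be the vector with components
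$v_x^\alpha\overline{\lambda_{\bar x,I}}$, and put
\[
\langle e_x,e_y\rangle=\sum\Delta(L)_{(\alpha,I),(\beta,K)}
(e_x)_{\alpha I}\overline{(e_y)_{\beta K}}.
\]
Then
\[
\langle e_x,e_y\rangle\,dx_1\wedge\dots\wedge dx_{2k}
=i^{k^2}\,\theta(x,\bar y)\wedge\overline{\theta(y,\bar x)}.
\]
All $2k$ one-forms on the right annihilate $x-\bar y$. Hence
$\langle e_x,e_y\rangle=0$ unless $y=\bar x$.

For $y=\bar x$, the wedge product is the determinant of the differential of the
section, taken modulo the images of the $v$ and $w$ directions. It is nonzero
because the zero is simple. The Gram matrix of the $\binom rk^2$ vectors $e_x$
is therefore invertible, and they form a basis. Each pair of nonreal points
spans a hyperbolic plane.

For real $x$, the sign of $\langle e_x,e_x\rangle$ is the orientation sign of
the map $\R^{2k}\to\C^k$ given by
$\dot x\mapsto(\lambda_{x,l}(L(\dot x)v_x))_l$. This is the sign of the
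corresponding zero in Lemma \ref{euler}, since the derivative along $\PP^q$ is
complex linear. That lemma finishes the proof.
\end{proof}

To reach the pencils for which $\Delta(L)$ is singular, we use a fixed
auxiliary pencil. Let $S$ be the nilpotent shift $e_i\mapsto e_{i+1}$ of
$\C^r$, and put
\[
T(x)=\sum_{j=1}^k(x_{2j-1}+ix_{2j})S^{j-1}.
\]

\begin{lemma}\label{toeplitz}
The matrix $\Delta(T)$ is invertible.
\end{lemma}

\begin{proof}
With $z_j=x_{2j-1}+ix_{2j}$, we have
$\omega_{\alpha I}=t_{\alpha I}\,dz_1\wedge\dots\wedge dz_k$, where
$\sum_\alpha t_{\alpha I}v^\alpha=\det(v_{i_a-b+1})_{a,b=1}^k$. Here $v_j=0$
unless $1\le j\le q+1$. As $I$ varies, the diagonal terms
$\prod_av_{i_a-a+1}$ run once through all monomials of degree $k$. Every other
term of the determinant has a strictly larger sum of squared subscripts, by the
rearrangement inequality. So $(t_{\alpha I})$ is unitriangular in a suitable
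order. Up to a permutation of columns,
$\Delta(T)=(2^kt_{\alpha K}t_{\beta I})$ is a tensor product of invertible
matrices.
\end{proof}

Let $G(t)=\sum_{j=0}^gG_jt^j$ have Hermitian coefficients of size $\nu$, and put
$G_j=0$ for all other $j$. Define the block Hankel matrix
\begin{equation}\label{hankel}
\cT_g(G)=(G_{N-i-j})_{0\le i,j\le N},\qquad N=2g\nu.
\end{equation}
By Lemma \ref{partial} in the appendix, $\sig\cT_g(G)$ is the average of
$\sig G(t)$ and $\sig G(-t)$ for small $t>0$. For real $t$, the matrix
$\Delta(L+tT)$ is a polynomial of degree $2k$ in $t$. We set
\[
\cH(L)=\cT_{2k}\bigl(\Delta(L+tT)\bigr).
\]
The size of $\cH(L)$ depends only on $k$ and $r$. Its entries are polynomials
of degree at most $2k$ in the entries of the $L_j$ and their conjugates.

\begin{proposition}\label{allpencils}
Every elliptic pencil on $\R^{2k}$ satisfies $\sig\cH(L)=(k-1)!\deg L$.
\end{proposition}

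\begin{proof}
The leading coefficient of $\Delta(L+tT)$ is $\Delta(T)$. By Lemma
\ref{toeplitz}, the matrix is thus invertible for all but finitely many $t$.
For small $t\ne0$ of either sign, Proposition \ref{generic} gives
$\sig\Delta(L+tT)=(k-1)!\deg L$. Now apply Lemma \ref{partial}.
\end{proof}

Propositions \ref{reduce}, \ref{generic} and \ref{allpencils} prove our first
main result.

\begin{theorem}\label{main1}
Let $Z$ be any proper perturbation of $D$. At each singular point,
$\ind(\bar x)=\sig\cH(\sigma_{\bar x})/(n-1)!$, and so
\[
\ind D=\frac1{(n-1)!}\sum_{\bar x}\sig\cH(\sigma_{\bar x}).
\]
If $n=2k$, then also $\ind(\bar x)=(-1)^k\sig\cH(L_{\bar x})/(k-1)!$. In these
formulas $\cH$ may be replaced by $\Delta$ whenever the latter is invertible.
\end{theorem}

\subsection{Perturbations that are not proper}

The next lemma is a version of the usual linearization of matrix polynomials.
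We use $\kappa(x)$ in place of identity blocks, so that the result is
homogeneous.

\begin{lemma}\label{linearize}
Let
\[
G(x)=G_1(x)+\sum_\iota C_\iota\,\ell_{\iota,1}(x)\cdots\ell_{\iota,d_\iota}(x)
\]
be invertible on $S^{n-1}$. Here $G_1$ is a pencil of size $\mu2^{k-1}$, the
$\ell_{\iota,j}$ are real linear forms, each $d_\iota\ge3$ is odd, and the
$C_\iota$ are constant matrices, Hermitian if $n$ is odd. Then there is an
elliptic pencil $L$ with $\deg L=\deg G$, of multiplicity at most
$\mu(1+2\sum_\iota(d_\iota-1))$. It depends affinely on $G_1$ and the
$C_\iota$.
\end{lemma}

\begin{proof}
Write $\kappa$ for $\mathbf 1_\mu\otimes\kappa(x)$. For a term
$C\ell_1\cdots\ell_d$, let $P$ be the block bidiagonal matrix with the $d-1$
diagonal blocks $\kappa,\kappa^*,\dots,\kappa,\kappa^*$ and with superdiagonal
$-\ell_2,\dots,-\ell_{d-1}$. On the unit sphere $P$ is invertible, and the upper
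right block of $P^{-1}$ is $\ell_2\cdots\ell_{d-1}$. With
$U=(\ell_1C,0,\dots,0)$ and $V=(0,\dots,0,\ell_d)^T$, we get
$UP^{-1}V=C\ell_1\cdots\ell_d$.

Form the direct sum of the matrices $P$ over all terms, and concatenate the
$U$'s and the $V$'s. For even and odd $n$ respectively, take
\[
L=\begin{pmatrix}G_1&-U\\V&P\end{pmatrix},\qquad
L=\begin{pmatrix}G_1&U/2&V^*\\U^*/2&0&-P^*\\V&-P&0\end{pmatrix}.
\]
In both cases the Schur complement in the upper left corner equals $G$ on the
sphere. The eliminated block has degree zero. In the first case this is because
$\deg\kappa^*=-\deg\kappa$. In the second, the block anticommutes with
$\mathrm{diag}(\mathbf1,-\mathbf1)$ and so is homotopic to it. Now use
\eqref{schur}.
\end{proof}

We say that a characteristic point $y_0$ has \emph{order at most $g$} if
$\|\sigma(y)^{-1}\|\le C|y-y_0|^{-g}$ in a punctured neighborhood of $y_0$. By
the {\L}ojasiewicz inequality, every isolated characteristic point of a real
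analytic symbol has finite order.

Center the coordinates $y\in\R^{2n}$ at such a point, and trivialize $E^\pm$.
Let $\sigma_g$ be the Taylor polynomial of $\sigma$ of degree $g$. With $\kappa$
the Clifford pencil on $\R^{2n}$, put
\[
G_t(y)=\bigl(\sigma_g(t(2y_1y-e_1))\otimes\kappa(y)\bigr)\oplus
\bigl(\mathbf 1\otimes\kappa(y)^*\bigr),
\]
where $\mathbf 1$ has the size of $\sigma$. This is an odd polynomial in $y$.
Expand it in all monomials of odd degree at most $2g+1$, and let $L_t$ be the
pencil written down in the proof of Lemma \ref{linearize}. Then $\cH(L_t)$ is a
polynomial in $t$ of degree at most $2ng$, and we define
\[
\cH_g(\sigma,y_0)=\cT_{2ng}\bigl(\cH(L_t)\bigr).
\]
Its size depends only on $n$, $g$ and the rank of $E$. Its entries are universal
polynomials in the coefficients of $\sigma_g$ and their conjugates.

\begin{theorem}\label{main2}
Let $Z$ be any odd self-adjoint bundle map with finitely many characteristic
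points, each of order at most $g$. Then
\[
\ind D=\frac1{2^n(n-1)!}\sum_{y_0}\sig\cH_g(\sigma,y_0).
\]
\end{theorem}

\begin{proof}
We have $\sigma-\sigma_g=O(|y|^{g+1})$. So on small spheres $\sigma_g$ is
invertible and homotopic to $\sigma$. The map $y\mapsto2y_1y-e_1$ of $S^{2n-1}$
has degree two, since the preimages $\pm e_1$ of $e_1$ both count positively.
Its negative also has degree two.

Write the first summand of $G_t$ as
$(\sigma_g\otimes\mathbf1)(\mathbf1\otimes\kappa)$. The degree of
$\mathbf1\otimes\kappa$ cancels that of the second summand, and $\kappa$ has
size $2^{n-1}$. Hence $\deg G_t=2^n\deg_{y_0}\sigma$ for all small $t\ne0$. By
Lemma \ref{linearize} and Proposition \ref{allpencils},
\[
\sig\cH(L_t)=2^n(n-1)!\,\deg_{y_0}\sigma
\]
for these $t$. Lemma \ref{partial} and Proposition \ref{localize} give the
result.
\end{proof}

\begin{remark}
Some finiteness of order is needed for a local formula in Taylor coefficients.
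The maps $\phi^+=e^{-1/|x|^2}\kappa(x)$ and $\phi^+=e^{-1/|x|^2}\kappa(x)^*$ on
$\R^{2k}$ have the same Taylor series, but their degrees are $1$ and $-1$.
\end{remark}

\section{Upper bounds for the local index}\label{upper}

For even $n$, the size of $\Delta$ shows that $\deg L=O(r^n)$. We now gain a
factor of $r$, in all dimensions $n\ge2$. Let $L$ be an elliptic pencil of size
$r$ on $\R^n$, and put
\[
q=r-k,\qquad a=n-k-1,\qquad N=n+2q,\qquad X=\PP^n\times\PP^q\times\PP^q.
\]
Points of $X$ are written $(x,v,w)$, with $v,w\in\C^{q+1}\subset\C^r$. Define
$\Pi_n(r)$ to be the coefficient of $t^qu^a$ in
$(1-tu)^r(1-t)^{-n}(1-u)^{-q-1}$. Substituting $1-tu=(1-u)+u(1-t)$ gives
\begin{equation}\label{Pi}
\Pi_n(r)=\sum_{l=0}^a(-1)^{a-l}\binom{k-1-l}{a-l}\binom rl\binom{q+n-1-l}{n-1-l}.
\end{equation}
Each term is $O(r^{n-1})$. For example,
\[
\Pi_2(r)=r,\qquad \Pi_3(r)=\binom r2,\qquad \Pi_4(r)=\frac{r(r-1)(2r-1)}6.
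\]

Let $\cE_0=\cO(1,1,0)^r\oplus\cO(1,0,1)^r$. For even $n$ put $\cE=\cE_0$. For
odd $n$ let $\cE$ be the kernel of the surjection
\[
\cE_0\to\cO(1,1,1),\qquad(y,y')\mapsto w^Ty-v^Ty'.
\]
In both cases $\cE$ has rank $N=\dim X$, and
\begin{equation}\label{canonical}
K_X\otimes\det\cE\cong\cO(2q-1,a,a).
\end{equation}

\begin{lemma}\label{koszul}
Let a section of $\cE$ have only simple zeros, forming a set $Y$. Let $\cN$ be
the space of restrictions to $Y$ of global sections of $\cO(q-1,a,0)$. Then
$|Y|-2\dim\cN=\Pi_n(r)$.
\end{lemma}

\begin{proof}
We first claim that, for $0\le l\le j\le q$, the bundle $\Lambda^l\cE^*(j,a,0)$
has the same cohomology as $\binom rl$ copies of $\cO(j-l,a-l,0)$. Since
$a-l\ge-q$, this cohomology lies in degree zero.

For odd $n$, use the finite resolution of $\Lambda^l\cE^*$ by the bundles
$\Lambda^{l-i}\cE_0^*(-i,-i,-i)$, $i\ge0$. For even $n$ only the term $i=0$ is
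present. Apart from $\binom rl$ copies of $\cO(-l,-l,0)$ in the term $i=0$,
every summand has its third twist between $-q$ and $-1$. Such summands stay
acyclic after twisting by $\cO(j,a,0)$. This proves the claim.

It follows that, for $j\le q$,
\[
P(j):=\sum_{l\le j}(-1)^lh^0\bigl(\Lambda^l\cE^*(j,a,0)\bigr)
\]
is the coefficient of $t^ju^a$ in $(1-tu)^r(1-t)^{-n-1}(1-u)^{-q-1}$. Thus
$P(q)-P(q-1)=\Pi_n(r)$.

Now resolve $\cO_Y(q-1,a,0)$ by the Koszul complex, with terms
$\Lambda^l\cE^*(q-1,a,0)$ for $0\le l\le N$.
\begin{itemize}
\item For $l\le q-1$ there is only $H^0$, by the claim.
\item For $q\le l<q+n$ there is no cohomology. Indeed, the bundle is the
exterior product of the acyclic bundle $\cO_{\PP^n}(q-1-l)$ with a bundle on
$\PP^q\times\PP^q$.
\item For $l\ge q+n$ the bundle is Serre dual to $\Lambda^{N-l}\cE^*(q,0,a)$,
by \eqref{canonical}, and $N-l\le q$. By the claim with $v$ and $w$ exchanged,
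there is only $H^N$.
\end{itemize}
So the hypercohomology spectral sequence has only the rows $0$ and $N$. A
differential between them would change $l$ by $N+1$, and hence vanishes. The
abutment lies in degree zero. Therefore row $0$ has cohomology only at $l=0$,
where it is $\cN$, and row $N$ has cohomology only at $l=N$. Taking Euler
characteristics of the rows gives $\dim\cN=P(q-1)$ and $|Y|-\dim\cN=P(q)$.
\end{proof}

\begin{proposition}\label{petrovskii}
Every elliptic pencil of size $r$ on $\R^n$ satisfies
$(k-1)!\,|\deg L|\le\Pi_n(r)$.
\end{proposition}

\begin{proof}
Choose a matrix $L_0$, Hermitian if $n$ is odd, and consider the section
\[
s=\Bigl(\sum_{j=0}^nx_jL_jv,\ \sum_{j=0}^nx_j\overline{L_j}w\Bigr)
\]
of $\cE$. These sections form a real form of a complex space of sections that
generates $\cE$. For odd $n$, that space consists of the sections
$(\sum x_jA_jv,\sum x_jA_j^Tw)$ with arbitrary complex $A_j$. It generates
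because any $(y,y')$ with $w^Ty=v^Ty'$ has the form $(Av,A^Tw)$. So after a
small change of $L_0,\dots,L_n$ we may assume that the zero set $Y$ consists of
simple zeros and misses $x_0=0$.

The involution $\tau(x,v,w)=(\bar x,\bar w,\bar v)$ lifts to $\cE$ by
$(y,y')\mapsto(\bar y',\bar y)$, and $s$ is real for this structure. Rescale the
isomorphism \eqref{canonical} so that it is also real. At a point of $Y$, the
Jacobian $\det ds$ is then a nonzero element of the fiber of $\cO(2q-1,a,a)$.
For sections $f,g$ of $\cO(q-1,a,0)$ over $Y$, put
\[
h(f,g)=\sum_{Y}\frac{x_0\,f\cdot\overline{g\circ\tau}}{\det ds}.
\]
This is a nondegenerate Hermitian form on a space of dimension $|Y|$.

Pairs of nonreal zeros contribute nothing to its signature. The real zeros lie
on the connected manifold $\R^n\times\PP^q$ given by $x_0=1$ and $w=\bar v$.
There the products $x_0f\cdot\overline{f\circ\tau}$ single out a positive ray in
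the real line bundle $K_X\otimes\det\cE$. Hence, up to an overall sign,
$\sig h$ is the Euler number of the real section $(L_0+L(x))v$.

For even $n$ this number is $(k-1)!\deg L$, by Lemma \ref{euler}. For odd $n$
the real section takes values in the subbundle $\{y:v^*y\in\R\}$ of $\cO(1)^r$,
which has the complement $\R\,iv$. Adding the term $ix_{n+1}v$, with a new real
variable $x_{n+1}$, preserves the Euler number up to sign. So Lemma \ref{euler}
applies again, and in both cases
\[
|\sig h|=(k-1)!\,|\deg L|.
\]

The residue theorem \cite{GH} states that $\sum_Y\psi/\det ds=0$ for every
global section $\psi$ of $K_X\otimes\det\cE$. Therefore $\cN$ is isotropic for
$h$, and $|\sig h|\le|Y|-2\dim\cN$. Lemma \ref{koszul} completes the proof.
\end{proof}

In dimension three we improve the bound by placing some zeros at infinity.

\begin{proposition}\label{upper3}
Every elliptic pencil of size $2m$ on $\R^3$ satisfies
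$|\deg L|\le2m^2-3m+2$.
\end{proposition}

\begin{proof}
Here $r=2m$, $q=r-2$ and $a=0$. Let $\Lambda\subset\PP^3$ be the line
$x_0=x_3=0$. After a small change of $L$, the polynomial
$\det(x_1L_1+x_2L_2)$ has $r$ simple roots on $\Lambda$. They are nonreal and
come in conjugate pairs, and their kernel vectors form a basis of $\C^r$. A
constant congruence does not change the degree, so we may assume that this is
the standard basis.

A root $x$ lies under a zero of $s$ exactly when the kernels at $x$ and at
$\bar x$ both lie in $\C^{r-1}$. So $s$ has exactly $q$ zeros over $\Lambda$,
and their projections to $\Lambda$ are distinct.

We claim that for generic Hermitian $L_0,L_3$ all zeros are simple, and that
these $q$ are the only ones with $x_0=0$. Away from $\Lambda$ this is Bertini's
theorem, since the sections contributed by $L_0$ and $L_3$ generate $\cE$
there. At a zero over $\Lambda$, the differential is injective in the $v$ and
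$w$ directions, with image in $\{w^Ty=0\}$. The derivative along $\Lambda$ has
$w^Ty\ne0$, because the root is simple. The two remaining derivatives are
$(L_jv,L_j^Tw)$ for $j=0,3$, and for generic $L_0,L_3$ they complete a basis.
This proves the claim.

Let $Y'$ be the set of zeros with $x_0\ne0$. As in the preceding proof, $h$ is
a nondegenerate form on sections over $Y'$, with $|\sig h|=|\deg L|$, and the
image of $\cN$ is isotropic. Moreover, $\cN$ restricts injectively to $Y'$.
Indeed, suppose a global section $f$ of $\cO(q-1,0,0)$ vanishes on $Y'$. Let $g$
be a form of degree $q$ in $x$ that vanishes at all but one of the other $q$
zeros. The residue theorem for $fg$ shows that $f$ vanishes at the remaining
one. Hence
\[
|\deg L|\le|Y|-q-2\dim\cN=\binom r2-(r-2)=2m^2-3m+2.\qedhere
\]
\end{proof}

\section{Examples with large local index}\label{examples}

\subsection{Products of linear forms}

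\begin{proposition}\label{lower}
For each $n\ge2$ there is $b_n>0$ such that $I_n(m)$ contains every integer
$d\equiv m\pmod2$ with $|d|\le b_nm^{n-1}$.
\end{proposition}

\begin{proof}
For odd $N\ge1$, define an odd map $F:\R^n\to\R^n$ by
\begin{align*}
F_j&=\prod_{l=1}^N(x_j-lx_n)\qquad(j<n),\\
F_n&=x_n\prod_{l=n-1}^{(n-1)N-1}\Bigl(x_1+\dots+x_{n-1}-(l+\tfrac12)x_n\Bigr).
\end{align*}
The common zeros of $F_1,\dots,F_{n-1}$ are the $N^{n-1}$ lines through the
points $(l_1,\dots,l_{n-1},1)$ with $1\le l_j\le N$. At such a point, both
$F_n$ and $\prod_{j<n}\partial_jF_j$ have sign $(-1)^{\sum(N-l_j)}$. So $F/|F|$
is a self-map of $S^{n-1}$. Each of the lines contains exactly one preimage of
$e_n$, and all the local degrees are $+1$. Thus $\kappa\circ F$ has degree
$N^{n-1}$. Lemma \ref{linearize} gives an elliptic pencil of this degree, with
multiplicity at most $1+4(n-1)(N-1)\le4nN$.

Given $d\ge1$, take the largest odd $N$ with $N^{n-1}\le d$. Then
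$d<(3N)^{n-1}$, so the remainder $d-N^{n-1}$ is at most $(1-3^{1-n})d$. Repeat
with the remainder and take the direct sum. Summing a geometric series, we get
a pencil of degree $d$ and multiplicity $m'\le K_nd^{1/(n-1)}$, where $K_n$
depends only on $n$. Negative $d$ is obtained by a reflection.

Put $b_n=K_n^{1-n}$. For $d$ as in the statement we have $m'\le m$, and $m-m'$
is even by Lemma \ref{parity}. (For $d=0$ take $m'=0$.) Add $(m-m')/2$ Clifford
pencils of each of the degrees $1$ and $-1$.
\end{proof}

\subsection{Extremal pencils in dimension three}

Let $m\ge2$ and $\delta=\binom{m-1}2$. Note that $2m^2-3m+2=m^2+2\delta$. We
start from a pencil of size $m$ that is singular on a circle and at $\delta$
isolated points of the real projective plane. We then double it and perturb.
The circle will contribute up to $m^2$ to the degree, and each point will
contribute $\pm2$.

Consider the plane curve
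\[
f(t)=(1,t^m,(1+t)^m),\qquad t\in\PP^1.
\]
All formulas in $t$ are homogeneous, and near $t=\infty$ they are to be read in
the coordinate $1/t$. The map $f:\PP^1\to\PP^2$ is an immersion. If
$f(s)=f(t)$ with $s\ne t$, then $|s|=|t|$ and $|1+s|=|1+t|$, so $s=\bar t$. For
$t$ in the upper half-plane, $f(t)=f(\bar t)$ exactly when the angles
$0<\arg(1+t)<\arg t<\pi$ are multiples of $\pi/m$. There are $\delta$ such
points $p_1,\dots,p_\delta$.

The real points of the curve therefore form the embedded circle
$f(\R\cup\{\infty\})$ together with the $\delta$ isolated points $f(p_j)$. Since
$(p_j/(1+p_j))^{m-1}$ is not real, we have
\[
\lambda_j:=\det\bigl(f'(p_j),f(p_j),f'(\bar p_j)\bigr)\ne0.
\]

Put $e(t)=(1,t,\dots,t^{m-1})^T$. For an $m\times m$ matrix $B$, write
$B[s,t]=e(s)^TBe(t)$. We use the same notation for a matrix on
$\C^m\otimes\C^2$, in which case $B[s,t]$ is a $2\times2$ matrix. Define a real
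symmetric pencil $H_0$ of size $m$ by
\[
H_0(x)[s,t]=\frac{\det(x,f(s),f(t))}{t-s}.
\]
Up to a scalar, $H_0(x)$ is the B\'ezout matrix of the two binary forms obtained
by composing $f$ with the equations of two lines through $x$. The corank of a
B\'ezout matrix is the degree of the greatest common divisor. Since $f$ is an
immersion, the kernel of $H_0(x)$ has as a basis the vectors $e(t)$ with
$f(t)=x$ in $\PP^2$.

\begin{lemma}\label{interpolate}
There is a Hermitian pencil $B$ on $\C^m\otimes\C^2$ with arbitrarily prescribed
values of the following data:
\begin{enumerate}
\item the polynomial $B(f(t))[t,t]$, of degree at most $3m-2$ and with Hermitian
coefficients;
\item the Hermitian matrices $\mu_j=B(f(p_j))[\bar p_j,p_j]$ and
$\nu_j=B(f(p_j))[p_j,\bar p_j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to find a linear family with complex coefficients, one entry of
the $2\times2$ data at a time, and then take its Hermitian part. Using the
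coordinates $1$ and $s^m$ of $f(s)$, we can make $B(f(s))[s,t]$ any polynomial
of bidegree at most $(2m-1,m-1)$. Its restriction to the diagonal is then
arbitrary.

Let $\Gamma$ be the set of points $(p_j,\bar p_j)$ and $(\bar p_j,p_j)$. It
remains to find such a polynomial that is nonzero at a given point of $\Gamma$,
and vanishes on the diagonal and on the rest of $\Gamma$. The given point lies
on a line $s=\zeta t$ with $\zeta^m=1\ne\zeta$. The polynomial
$(s^m-t^m)/(s-\zeta t)$ is nonzero there. It vanishes on the diagonal and at the
points of $\Gamma$ off this line. The points of $\Gamma$ on the line satisfy
$(1+\zeta t)^m=(1+t)^m$, so there are fewer than $m$ of them. A further factor
of degree less than $m$ in $s$ separates them.
\end{proof}

Let $J=\mathrm{diag}(1,-1)$. We consider Hermitian pencils
\[
H_\epsilon=H_0\otimes J+\epsilon B+\epsilon^2B',\qquad\text{with }B(f(t))[t,t]=0,
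\]
for small $\epsilon>0$. Away from the curve they are invertible. Near the curve
we compute their Schur complements on the kernel of $H_0\otimes J$.

Near $f(p_j)$, in the real plane $x_1=1$, put
\[
z=H_0(x)[p_j,p_j]=\det(x,f(p_j),f'(p_j)).
\]
This is a complex coordinate on that plane, because $\lambda_j\neq0$. Also,
$H_0(x)[\bar p_j,p_j]=0$ for all $x$. So in the basis $e(p_j),e(\bar p_j)$ the
Schur complement is
\begin{equation}\label{node}
\begin{pmatrix}\epsilon\mu_j&\bar zJ\\ zJ&\epsilon\nu_j\end{pmatrix}
+O(\epsilon^2+|z|^2).
\end{equation}

For complex $t$ other than the $p_j$ and $\bar p_j$, complete $e(t)$ to a basis
of $\C^m$. As bilinear forms in this basis,
\[
H_0(f(t))\otimes J=\begin{pmatrix}0&0\\0&P\end{pmatrix},\qquad
B(f(t))=\begin{pmatrix}0&U\\V&*\end{pmatrix},
\]
with $P$ invertible. The $2\times2$ matrix $R(t)=UP^{-1}V$ does not depend on
the completion. It is holomorphic in $t$, it is $O(t^{3m-2})$ at infinity by
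homogeneity, and $R(\bar t)=R(t)^*$.

Near $p_j$, take $e(\bar p_j)$ as the second basis vector. The first block row
and column of $P$ then vanish at $p_j$, and the remaining block is invertible.
The first diagonal block is $\lambda_j(t-p_j)J+O((t-p_j)^2)$. Hence $R$ has at
most a simple pole at $p_j$, with
\begin{equation}\label{residue}
\operatorname{Res}_{p_j}R=\lambda_j^{-1}\nu_jJ\mu_j.
\end{equation}

Near the circle, write $x=f(t)+y\,\mathbf n(t)$ with $t,y$ real and
$\det(\mathbf n,f,f')=1$. Then $H_0(x)[t,t]=y$, and the Schur complement on
$e(t)\otimes\C^2$ is
\begin{equation}\label{circle}
yJ+\epsilon^2\Psi(t)+O(y^2+\epsilon|y|+\epsilon^3),\qquad
\Psi(t)=B'(f(t))[t,t]-R(t).
\end{equation}

The poles of $R$ are what allow $\Psi$ to wind more than a polynomial of degree
$3m-2$ can. Put $\pi(t)=\prod_j(t-p_j)(t-\bar p_j)$, and write
$h^\dagger(t)=\overline{h(\bar t)}$ for a polynomial $h$.

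\begin{lemma}\label{choice}
Let $0\le l\le m^2$ and $\eta_1,\dots,\eta_\delta\in\{\pm1\}$. One can choose
$B$ and $B'$ so that $\eta_j\mu_j$ is positive definite, $\eta_j\nu_j$ is
negative definite, and
\begin{equation}\label{Psi}
\Psi=\frac1\pi\begin{pmatrix}b&h\\h^\dagger&-b\end{pmatrix}.
\end{equation}
Here $b$ is a real polynomial of degree at most $m^2$. The polynomial $h$ has
degree $m^2$, no real roots, and exactly $l$ roots in the upper half-plane.
\end{lemma}

\begin{proof}
Put $\alpha_j=-\pi'(p_j)/\lambda_j\neq0$. By interpolation, choose real
polynomials $b$ and $\rho_0$ of degree less than $2\delta$ with
$b(p_j)=-2\alpha_j$ and $\rho_0(p_j)=-\alpha_j^2$. For large $K$, the polynomial
\[
\rho=\rho_0+K\pi\cdot(1+t^2)^{m^2-\delta}
\]
is positive on $\R$ and has degree $2m^2$. Choosing one root from each conjugate
pair, we can write $\rho=hh^\dagger$ with $h$ as required.

The matrix
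\[
\Phi_j=\frac1{\alpha_j}\begin{pmatrix}b&h\\-h^\dagger&b\end{pmatrix}(p_j)
\]
has trace $-4$ and determinant $3$. So $\Phi_j=-Q\,\mathrm{diag}(1,3)\,Q^{-1}$
for some invertible $Q$. Define
\[
\mu_j=\eta_j(QQ^*)^{-1},\qquad \nu_j=-\eta_jJQ\,\mathrm{diag}(1,3)\,Q^*J.
\]
These have the required signs, and $\nu_jJ\mu_j=J\Phi_j$. By Lemma
\ref{interpolate}, choose $B$ with these $\mu_j,\nu_j$ and with
$B(f(t))[t,t]=0$.

By \eqref{residue}, the right side of \eqref{Psi} has residues opposite to those
of $R$ at the $p_j$. By symmetry the same holds at the $\bar p_j$. Its sum with
$R$ is therefore a polynomial with Hermitian coefficients, of degree at most
$m^2-2\delta=3m-2$. Use Lemma \ref{interpolate} again to make $B'(f(t))[t,t]$
equal to this polynomial.
\end{proof}

\begin{proposition}\label{lower3}
Every integer $d\equiv m\pmod2$ with $|d|\le2m^2-3m+2$ lies in $I_3(m)$.
\end{proposition}

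\begin{proof}
For $m=1$ use the Clifford pencils. For $m\ge2$ take $B,B'$ from Lemma
\ref{choice}. The leading matrix in \eqref{node} is invertible for
$(\epsilon,z)\ne0$, since $\mu_j$ and $\nu_j$ are definite of opposite signs.
By homogeneity its inverse is $O((\epsilon+|z|)^{-1})$. The leading matrix in
\eqref{circle} has inverse $O((\epsilon^2+|y|)^{-1})$, since $h$ has no zero on
$\R\cup\{\infty\}$. So the error terms are negligible on a small fixed
neighborhood $\Omega\subset S^2$ of the preimage of the real curve. Hence
$H_\epsilon$ is elliptic for small $\epsilon>0$. Let $d(l,\eta)$ be the Chern
number of its positive eigenbundle.

We compare two choices $(l,\eta)$ and $(l',\eta')$, with the same small
$\epsilon$. Join the two pencils by a line segment with parameter $u\in[0,1]$.
The resulting family is invertible outside $\Omega$. By Stokes' theorem,
$d(l',\eta')-d(l,\eta)$ is the Chern number of the positive eigenbundle on
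$\partial(\Omega\times[0,1])$. The eliminated blocks are invertible on all of
$\Omega\times[0,1]$, so they contribute nothing. The expansions \eqref{node} and
\eqref{circle} hold uniformly in $u$, and on $\partial\Omega\times[0,1]$ the
terms in $z$ or $y$ dominate. We may therefore replace the family by the linear
interpolation of the leading matrices at its two ends.

On a disc about $f(p_j)$, deform $(\mu_j,\nu_j)$ through definite pairs to
$(\eta_j\mathbf1,-\eta_j\mathbf1)$, and do likewise at the other end. The family
becomes the direct sum of the two families
\[
\begin{pmatrix}\epsilon\eta(u)&\pm\bar z\\ \pm z&-\epsilon\eta(u)\end{pmatrix},
\qquad\eta(u)=(1-u)\eta_j+u\eta_j'.
\]
They are conjugate by $J$. Each has Chern number $(\eta_j'-\eta_j)/2$, up to a
sign that depends only on the orientation of $z$.

Along the circle we have a traceless Hermitian $2\times2$ family. Its Chern
number is, up to a fixed sign, the signed number of its zeros in the interior.
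The vanishing of the diagonal entry determines $y$. So this number is the
difference of the winding numbers of the off-diagonal entries at the two ends.
Over one circuit of $\R\cup\{\infty\}$ the difference is $l'-l$.

The sphere covers the projective plane twice. The antipodal map reverses
orientation and exchanges the positive and negative eigenbundles, so the two
sheets contribute equally. We conclude that
\[
d(l,\eta)=d_0\pm2l+\sum_{j=1}^\delta\pm2\eta_j,
\]
where $d_0$ and the signs do not depend on $(l,\eta)$. These values fill an
arithmetic progression with step $2$ and with $m^2+2\delta+1$ terms. By
Proposition \ref{upper3} they all lie between $-(m^2+2\delta)$ and
$m^2+2\delta$. Hence they are all the integers of that interval that are
congruent to $m$ modulo $2$.
\end{proof}

\section{The range of the local index}

Lemma \ref{parity} and Propositions \ref{reduce}, \ref{petrovskii},
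\ref{upper3}, \ref{lower} and \ref{lower3} combine to give the following
theorem. For $n=2$ the required examples are sums of Clifford pencils.

\begin{theorem}\label{main3}
Let $n\ge2$ and $k=\lceil n/2\rceil$. Let $I_n(m)$ be the set of local indices
of proper perturbations on Clifford modules of rank $m2^n$ over $n$-manifolds.
\begin{enumerate}
\item Every $d\in I_n(m)$ satisfies $d\equiv m\pmod2$ and
\[
|d|\le\frac{\Pi_n(m2^{k-1})}{(k-1)!}\le C_nm^{n-1},
\]
where $\Pi_n$ is given by \eqref{Pi} and $C_n$ depends only on $n$.
\item There is $b_n>0$ such that every $d\equiv m\pmod2$ with
$|d|\le b_nm^{n-1}$ lies in $I_n(m)$. In particular, the exponent $n-1$ is
optimal.
\item The sets $I_2(m)$ and $I_3(m)$ consist of all $d\equiv m\pmod2$ with
$|d|\le m$ and $|d|\le2m^2-3m+2$, respectively.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{count}
Let $M$ be connected and of even dimension $n$, and let $E$ have rank $m2^n$.
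Suppose that $D$ has a proper perturbation. Then a finite list of integers is
the list of local indices of some proper perturbation of $D$ if and only if its
entries lie in $I_n(m)$ and its sum is $\ind D$. The least possible number
$\nu$ of singular points satisfies
\[
\frac{|\ind D|}{C_nm^{n-1}}\le\nu\le\frac{3\,|\ind D|}{b_nm^{n-1}}+2.
\]
\end{corollary}

\begin{proof}
The conditions on the list are necessary, and this gives the lower bound.

Conversely, take a ball in $M$ whose interior contains all singular points of
the given perturbation, and trivialize $W^\pm$ over it. On its boundary
$\phi^+$ has degree $(-1)^k\ind D$. For each entry $d$ of the list, put an
elliptic pencil of degree $(-1)^kd$ on a small interior ball, with these balls
disjoint. The degree classifies $\pi_{n-1}\mathrm{GL}_r(\C)$, so these data
extend smoothly and invertibly over the rest of the large ball. The new map
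$\phi^+$ defines the required proper perturbation.

Let $e\equiv m\pmod 2$ be the largest integer such that $I_n(m)$ contains all
$d\equiv m\pmod 2$ with $|d|\le e$. Then $e\ge1$ and $3e\ge e+2>b_nm^{n-1}$.
Sums of $\nu$ such integers give every integer congruent to $\nu m$ of absolute
value at most $\nu e$. If $m$ is even, then so is $\ind D$. Hence some
$\nu\le|\ind D|/e+2$ suffices.
\end{proof}

By Remark \ref{underA}, a perturbation satisfying (A) has at least
$|\ind D|/m$ singular points.

\section{Appendix: Signatures of matrix polynomials}

The following is a form of the standard calculus of partial signatures.

\begin{lemma}\label{partial}
In the notation of \eqref{hankel}, for all small $t>0$,
\[
\sig\cT_g(G)=\tfrac12\bigl(\sig G(t)+\sig G(-t)\bigr).
\]
\end{lemma}

\begin{proof}
Treat $t$ as a real variable. The matrix $\cT_g(G)$ represents the Hermitian
form on $(\C[t]/t^{N+1})^\nu$ that sends $(u,v)$ to the coefficient of $t^N$ in
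$u(t)^*G(t)v(t)$. By Rellich's theorem \cite[Chapter II, \S6]{Kato}, $G(t)$ is
diagonalized near $t=0$ by an analytic family of unitary matrices. After
rescaling, it is analytically congruent to a diagonal matrix with entries $0$ or
$\pm t^e$. This congruence changes neither side of the assertion.

The product of the eigenvalues that are not identically zero is, up to sign, a
coefficient of the characteristic polynomial. It has degree at most $g\nu$ in
$t$, so each $e\le N$. An entry $\pm t^e$ contributes the matrix
$(\pm\delta_{i+j,N-e})_{i,j}$. Since $N$ is even, its signature is $\pm1$ for
even $e$ and $0$ for odd $e$. The right side receives the same contribution.
\end{proof}

\end{document}
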